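\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\floatname{algorithm}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ante}{\mathrm{OPT}_{\mathrm{ante}}}
\newcommand{\post}{\mathrm{OPT}_{\mathrm{post}}}

\title{Utility in Budget-Feasible Procurement:\\ The Optimal Constant and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a hard budget procures services from strategic sellers whose costs are drawn independently from known distributions, and she wants to maximize value minus payments. Eden, Goldner, Kerner and Tsilivis gave a posted-price mechanism that earns a $0.2015$ fraction of the ex-ante relaxation of this problem. Known contention resolution schemes for knapsack reach $1/3$. We first show that posting prices in a fixed order earns a $(1-e^{-2})/2\approx0.4323$ fraction of the relaxation for arbitrary distributions, and that no mechanism can guarantee more. This also determines the optimal constant for offline knapsack contention resolution. We then bypass the relaxation. For finitely supported distributions and every fixed $\eps>0$, we give a polynomial-time mechanism that earns a $1-\eps$ fraction of the utility of the optimal randomized mechanism. It is exactly truthful in expectation, and it is individually rational and within budget on every outcome. Computing the optimum exactly is NP-hard.
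\end{abstract}

\section{Introduction}

Suppose that a laboratory wants to license data sets from $n$ owners. It knows the worth $v_i$ of each data set, but only owner $i$ knows the cost $c_i$ of supplying it. The licenses are paid from a grant of size $B$ that cannot be overdrawn. Whatever is left of the grant has other uses, so the laboratory cares about its \emph{utility}: the value it acquires less the money it spends.

Procurement under such a budget was introduced by \citet{S10}, with value as the objective. \citet{EGKT26} showed that utility cannot be approximated without a prior. Their main result is for independent costs with known distributions: a sequential posted-price mechanism earns $0.2015$ times the utility $\post$ of the best randomized mechanism with a hard budget. Their proof compares the mechanism with an upper bound $\ante$, in which the budget need only hold on average. This leaves two questions. What fraction of $\ante$ survives a hard budget? And how close to $\post$ can an efficient mechanism get? We answer both.

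\paragraph{Our Results.}
In Section~\ref{sec:posted} we show that posted prices in a fixed order earn
\[
\gamma\cdot\ante,\qquad\text{where }\gamma=\frac{1-e^{-2}}{2}\approx0.4323,
\]
with no regularity or large-market assumption (Corollary~\ref{cor:main}). More generally, prices that would spend $Y\cdot B$ in expectation can be made to respect the hard budget while keeping a $(1-e^{-2Y})/(2Y)$ fraction of their utility (Theorem~\ref{thm:posted}). This fraction is optimal for every $Y$, even among all mechanisms (Proposition~\ref{prop:tight}). As a consequence, the optimal constant for offline knapsack contention resolution is $\gamma$ (Corollary~\ref{cor:crs}). To our knowledge, the best earlier guarantee was $1/3$ \citep{MMS25}.

No comparison with $\ante$ can therefore give more than $\gamma$. In Section~\ref{sec:ptas} we compare with the optimal mechanism directly, and obtain $(1-\eps)\post$ in polynomial time for explicitly given finite distributions (Theorem~\ref{thm:ptas}).

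\emph{Technical Contribution.}
Eden et al.\ split the sellers into high-priced and low-priced ones and use only one class. Our posted-price mechanism makes no such split. It decides who comes \emph{last}, charges the risk of blocking that seller to the rewards of the others, and recurses. An averaging argument shows that some seller can always be placed last, or deleted, without decreasing a potential. For the approximation scheme, we show that a near-optimal mechanism needs to react only to a constant number of unusually good reports. This leads to a linear program of polynomial size. The main difficulty is to average over the remaining reports while keeping the allocation monotone and the budget exact.

\subsection{Related Work}

\paragraph{Bayesian Budget-Feasible Procurement.}
For the value objective, \citet{EG14} solve the ex-ante problem, and \citet{BH16} turn its solution into posted prices that are near-optimal in large markets, following the correlation-gap approach of \citet{Y11}. \citet{JM17} study the structure of optimal deterministic mechanisms for utility. Under the weaker requirement of Bayesian incentive compatibility, \citet{BGM13} compute approximately truthful mechanisms whose value is optimal up to an additive error, and \citet{BMMP24} obtain a $0.319$-approximation to value with multi-service sellers.

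\paragraph{Knapsack Contention Resolution.}
Contention resolution schemes, and their duality with correlation gaps, are due to \citet{CVZ14}. For the fractional knapsack polytope, \citet{JMZ25} give an online scheme with guarantee $1/(3+e^{-2})\approx0.319$. They also show that no scheme, even an offline one, beats $\gamma$; Proposition~\ref{prop:tight} uses their example. \citet{MMS25} achieve $1/3$ by processing a given order either forward or backward. Applied to a deterministic price vector, these schemes already improve on $0.2015$. \citet{GP26} give an offline scheme with guarantee $1/(1+q)$ for points in $q$ times the \emph{integral} knapsack polytope. An ex-ante solution need not lie in that polytope, and halving it so that it does gives $1/3$ again.

\paragraph{Techniques.}
Recursing on modified rewards is the idea behind the fractional local ratio method \citep{BHNSS06}. Section~\ref{sec:ptas} uses the customary split of knapsack items into large and small profits, the linear grouping of \citet{FL81}, and pairwise rounding in the style of \citet{Sr01}.

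\section{Model and Preliminaries}

Agent (seller) $i\in[n]$ has a public value $v_i\ge0$ and a private cost $c_i\ge0$. The costs are independent, and $F_i(p)=\Pr[c_i\le p]$. We rescale money so that $B=1$. A mechanism maps reports $\bc$ to a random set of winners and random nonnegative payments. We write $x_i(\bc)$ for the probability that $i$ wins and $p_i(\bc)$ for her expected payment. The buyer's utility is $\E\sum_i(v_ix_i(\bc)-p_i(\bc))$.

\begin{definition}[Feasibility]
A mechanism is \emph{DSIC} if, whatever the others report, a truthful report maximizes each agent's payment minus incurred cost in expectation over the mechanism's coins. It is \emph{feasible} if it is DSIC and, on every outcome, each winner is paid at least her reported cost and the payments total at most $1$. We let $\post$ be the supremum of the utility over feasible mechanisms.
\end{definition}

In particular, as in \citet{EGKT26}, a feasible mechanism never buys at a cost above the budget.

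\begin{lemma}[\citealp{M81}]\label{lem:myerson}
In a feasible mechanism, $x_i(\cdot,\bc_{-i})$ is non-increasing and
$p_i(\bc)\ge c_ix_i(\bc)+\int_{c_i}^\infty x_i(z,\bc_{-i})\,dz$.
Conversely, non-increasing allocations with equality in this formula are DSIC.
\end{lemma}

\begin{definition}[Plans]
A \emph{plan} is a finite set of \emph{offers} $(i,p)$ with $p\in[0,1]$, together with probabilities $\theta_{ip}\ge0$ such that $\sum_p\theta_{ip}\le1$ for each $i$. Let $q_{ip}=\theta_{ip}F_i(p)$. Given \emph{rewards} $u_{ip}$, which by default are $v_i-p$, put
\[
Q_i=\sum_pq_{ip},\qquad Y_i=\sum_pq_{ip}\,p,\qquad U_i=\sum_pq_{ip}u_{ip},
\]
and let $Q,Y,U$ be their sums over $i$. We call $Y$ the \emph{spend} of the plan. We let $\ante$ be the maximum of $U$ over plans with $Y\le1$, under the default rewards.
\end{definition}

This is the ex-ante relaxation with prices capped at the budget. For finitely supported distributions it is a linear program in $\theta$. The following fact is standard.

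\begin{lemma}\label{lem:relax}
The maximum defining $\ante$ is attained, and $\post\le\ante$.
\end{lemma}
\begin{proof}
The pairs $(Y_i,U_i)$ that plans can achieve form the convex hull $H_i$ of the compact set $\{(qp,\,q(v_i-p)):0\le p\le1,\ 0\le q\le F_i(p)\}$. Hence the maximum is attained.

In a feasible mechanism, $x_i(\cdot,\bc_{-i})$ is non-increasing and vanishes above $1$. It is thus a mixture of indicators of intervals $[0,p]$ and $[0,p)$ with $p\le1$. Lower the payments to those of Lemma~\ref{lem:myerson}, which are the payments of the same mixture of posted prices $p$. Then the expected payment to $i$ and the expected utility from $i$ form a point of $H_i$, and the expected payments sum to at most $1$.
\end{proof}

\section{Posted Pricing with the Optimal Constant}\label{sec:posted}

In this section we convert any plan into a sequential posted-price mechanism. Define
\[
g(Y)=\frac{2Y}{1-e^{-2Y}},\qquad g(0)=1.
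\]
Our target is the reward $U/g(Y)$. The recursion changes the rewards, so we allow any real rewards that are \emph{monotone}, meaning that $u_{ip}$ is non-increasing in $p$ for each $i$.

\subsection{The Mechanism and Its Guarantee}

The idea is as follows. Suppose that the last agent draws a price $p'\le1$, and that the set $S$ of offers has been accepted before her turn. If $p'$ no longer fits in the budget, then $S$ is nonempty and its prices together with $p'$ exceed $1$. Therefore
\begin{equation}\label{eq:block}
\mathbf 1[\,p'\text{ fits}\,]\ \ge\ 1-\sum_{(j,p)\in S}(p+p').
\end{equation}
The right side is linear in $S$. So we may credit the last agent with her full reward, provided that we lower the rewards of all other offers accordingly. Mechanism~\ref{mech:posted} repeats this step. The quantities in its loop refer to the current working plan and rewards, and only agents who still have an offer are considered.

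\begin{algorithm}[htbp]
\caption{Posted Pricing Ordered from Back to Front}\label{mech:posted}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a plan with monotone rewards. Let $\mathcal L$ be an empty list.
\WHILE{the working plan has an offer}
\IF{some offer has $q_{ip}u_{ip}\le0$}
\STATE Delete all such offers.
\ELSIF{some agent $i$ has $(U-U_i)/g(Y-Y_i)\ge U/g(Y)$}
\STATE Delete the offers of one such agent.
\ELSE
\STATE Select an agent $i$ with $Y_i=0$ if there is one. Otherwise let $\lambda=g'(Y)/g(Y)$, and select $i$ to maximize $I_i=Q_i\big((1-\lambda)Y/Y_i+\lambda U/U_i\big)$.
\STATE Replace $u_{jp}$ by $u_{jp}-U_i\,(p+Y_i/Q_i)$ for every offer with $j\ne i$.
\STATE Move $i$, with her current offers, from the working plan to the front of $\mathcal L$.
\ENDIF
\ENDWHILE
\STATE Visit the agents in the order $\mathcal L$. For agent $i$, draw one retained price $p$ with probability $\theta_{ip}$, and no price with the remaining probability. Post the price if the unspent budget covers it.
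\end{algorithmic}
\end{algorithm}

The mechanism is feasible, and it is truthful for every outcome of its coins. It is deterministic if the plan is. For a plan with $m$ offers it uses $O(m^2)$ arithmetic operations and evaluations of $g$ and $g'$. The analysis needs three facts about $g$, which are verified in Appendix~\ref{app:g}.

\begin{lemma}\label{lem:g}
\emph{(a)} The function $g$ is convex on $[0,\infty)$ and $g'\ge1$.
\emph{(b)} With $\lambda=g'(Y)/g(Y)$, we have $\lambda\in[0,1]$ and $g(Y)-1-Y=(1-\lambda)Y$.
\emph{(c)} If $0<y\le Y$ and $s=(g(Y)-g(Y-y))/y$, then $0\le g'(Y)-s\le(2-s)y$.
\end{lemma}

The next lemma shows that the selected agent can afford to go last.

\begin{lemma}\label{lem:progress}
Suppose that an iteration selects agent $i$. Let $U'$ be the total reward of the other agents' offers after the update. Then
\[
U_i+\frac{U'}{g(Y-Y_i)}\ \ge\ \frac{U}{g(Y)}.
\]
\end{lemma}
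\begin{proof}
Every agent $j$ in the working plan has $Q_j,U_j>0$. Write $y=Y_i$ and $G=g(Y)$. Summing the update over the other agents' offers gives
\[
U'=U-U_i-U_i\Big(Y-y+(Q-Q_i)\frac{y}{Q_i}\Big)=U-U_i\Big(1+Y-2y+\frac{Qy}{Q_i}\Big).
\]
If $y=0$, the claim follows from $G\ge1+Y$. Otherwise all $Y_j$ are positive. Let $s$ be as in Lemma~\ref{lem:g}(c), so that $g(Y-y)=G-sy$, and let $r=Uy/(GU_i)$. After multiplication by $(G-sy)/U_i$, the claim becomes
\begin{equation}\label{eq:goal}
(G-1-Y)+(2-s)y+rs\ \ge\ \frac{Qy}{Q_i}.
\end{equation}
Agent $i$ was not deleted, so $U-U_i<U(G-sy)/G$, which says that $rs<1$. Since $s\ge1$, we get $r<1$. Lemma~\ref{lem:g}(c) now gives $(2-s)y\ge r(g'(Y)-s)$. By Lemma~\ref{lem:g}(b), the left side of \eqref{eq:goal} is therefore at least
\[
(1-\lambda)Y+rg'(Y)=(1-\lambda)Y+\lambda\frac{Uy}{U_i}=\frac{I_i\,y}{Q_i}.
\]
It remains to show that $I_i\ge Q$. By the choice of $i$ and the Cauchy--Schwarz inequality,
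\[
Q\,I_i\ \ge\ \sum_jQ_jI_j=(1-\lambda)\,Y\sum_j\frac{Q_j^2}{Y_j}+\lambda\,U\sum_j\frac{Q_j^2}{U_j}\ \ge\ Q^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:posted}
For every plan with monotone rewards, the offers accepted in Mechanism~\ref{mech:posted} have expected total reward at least
\[
\frac{U}{g(Y)}=\frac{1-e^{-2Y}}{2Y}\cdot U.
\]
\end{theorem}
\begin{proof}
We use induction on the number of offers. The empty plan is trivial. If the first iteration deletes the offers with $q_{ip}u_{ip}\le0$, then the new total reward is at least $\max\{U,0\}$ and the spend does not grow, so the target does not decrease. If it deletes an agent, the target does not decrease by the deletion rule. In both cases the induction hypothesis applies.

Suppose that the first iteration selects $i$, who is then visited last. Her rewards are positive and non-increasing in the price. Chebyshev's sum inequality therefore gives $\sum_{p'}q_{ip'}u_{ip'}p'\le U_iY_i/Q_i$. Let $S$ be the set of offers accepted before her turn. It is independent of her cost and of her price. By \eqref{eq:block}, her expected reward given $S$ is at least
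\[
\sum_{p'}q_{ip'}u_{ip'}\Big(1-\sum_{(j,p)\in S}(p+p')\Big)\ \ge\ U_i-\sum_{(j,p)\in S}U_i\Big(p+\frac{Y_i}{Q_i}\Big).
\]
So the expected total reward is at least $U_i+\E\sum_{(j,p)\in S}u'_{jp}$, where $u'$ denotes the updated rewards. These rewards are again monotone, and $S$ is the outcome of the mechanism on the remaining plan with rewards $u'$. By induction the expectation is at least $U'/g(Y-Y_i)$. Lemma~\ref{lem:progress} completes the proof.
\end{proof}

Applying the theorem to an optimal plan, for which $g(Y)\le g(1)=1/\gamma$, gives our first main result.

\begin{corollary}\label{cor:main}
For arbitrary independent cost distributions, Mechanism~\ref{mech:posted} run on an optimal plan has utility at least $\gamma\cdot\ante\ge\gamma\cdot\post$.
\end{corollary}

\subsection{Tightness and Generalizations}

\begin{proposition}\label{prop:tight}
For every $Y>0$ and $\rho>1/g(Y)$, there are an instance and a plan with spend $Y$ such that $\post<\rho\,U$. In particular, the infimum of $\post/\ante$ over all instances is $\gamma$.
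\end{proposition}
\begin{proof}
Fix $p\in(1/2,1)$. Each agent has value $1$. Her cost is $p$ with probability $q=Y/(np)$ and is $2$ otherwise. Offering $p$ to everyone has spend $Y$ and reward $U=(1-p)Y/p$. A feasible mechanism has at most one winner, so $\post\le(1-p)(1-(1-q)^n)$. As $n\to\infty$ and then $p\downarrow1/2$, the ratio of this bound to $U$ tends to $1/g(Y)$.
\end{proof}

\paragraph{Generalized Utility.}
\citet{EGKT26} also consider the objective $\sum_i(a_iv_ix_i-b_ip_i)$ with $a_i,b_i\ge0$, which includes value maximization. The rewards $a_iv_i-b_ip$ are monotone, and the proof of Lemma~\ref{lem:relax} is unchanged. So Corollary~\ref{cor:main} holds for all of these objectives.

\paragraph{Contention Resolution.}
With one offer per agent, all rewards are monotone. The duality of \citet{CVZ14} then gives a guarantee for each item.

\begin{corollary}\label{cor:crs}
Let items of sizes $p_i\in[0,1]$ be active independently with probabilities $q_i>0$, where $\sum_ip_iq_i\le Y$. There is a distribution over ordered subsets of the items such that greedily packing the active items of the sampled list into a unit knapsack packs each item $i$ with probability at least $q_i/g(Y)$. No larger factor is possible in general, even offline.
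\end{corollary}
\begin{proof}
For a probability vector $\omega$, apply Theorem~\ref{thm:posted} with rewards $\omega_i/q_i$. It gives a list with $\sum_i\omega_i\Pr[i\text{ is packed}]/q_i\ge1/g(Y)$. There are finitely many lists, so the minimax theorem gives the distribution. In the example of Proposition~\ref{prop:tight}, any scheme packs at most $1-(1-q)^n$ items in expectation, while $\sum_iq_i=Y/p$. This proves tightness.
\end{proof}

\section{An Approximation Scheme for the Optimal Mechanism}\label{sec:ptas}

In this section each cost has a finite support $C_i$, listed in the input with its probabilities, and all numbers are rational. We identify a few \emph{special} costs, write a linear program indexed by them, and round its solution.

It suffices to define a mechanism on the supports. Any other report is rounded up to the next support point. An agent who reports more than $\max C_i$ is treated as reporting $\max C_i$, but her own allocation and payment are canceled. For a non-increasing $X:C_i\to[0,1]$, the payment of Lemma~\ref{lem:myerson} is then
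\begin{equation}\label{eq:pay}
P[X](c)=cX(c)+\sum_{t\in C_i,\,t>c}(t-t^-)X(t)=\int_0^{X(c)}t_X(\omega)\,d\omega .
\end{equation}
Here $t^-$ is the predecessor of $t$ in $C_i$, and $t_X(\omega)=\max\{t\in C_i:X(t)\ge\omega\}$. Thus $P[X]$ is linear and monotone in $X$, and every feasible mechanism pays at least this much. The buyer's utility from agent $i$ at cost $c$ is
\begin{equation}\label{eq:util}
v_iX(c)-P[X](c)=\int_0^{X(c)}\big(v_i-t_X(\omega)\big)\,d\omega ,
\end{equation}
which is nonnegative if $X$ vanishes above $v_i$.

\subsection{Special Costs and an Auxiliary Market}

Fix $\eps\le1/5$ with $1/\eps$ an integer. Write $\Lambda=\ante$, which we may assume is positive. The \emph{levels} are $a_j=\eps^8(1+\eps)^j\Lambda$ for $0\le j\le J$, where $J$ is the first index with $a_J>\Lambda$. Set
\[
N=\eps^{-8},\qquad K=\eps^{-10},\qquad k=K(J+1)/\eps .
\]
For a level $a$, let $\pi_a$ be the least $\pi\in[0,1]$ with
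\[
\sum_iF_i\big(\min\{\pi,v_i-a\}\big)\ge K,
\]
and let $\pi_a=\infty$ if there is none. When $\pi_a$ is finite, many agents can supply utility $a$ at a price of at most $\pi_a$. For now we pretend that there is a \emph{market} in which the buyer may, as often as she likes, use $\pi_a$ of her budget to gain net utility $a$. We remove the market in the proof of Theorem~\ref{thm:ptas}.

A cost $c\in C_i$ is \emph{special} if $c\le1$ and some level $a$ has $c\le v_i-a$ and $c<\pi_a$. All other costs are \emph{ordinary}. Each special cost of an agent lies below all of her ordinary costs. On a given profile we call an agent special or ordinary according to her cost.

\begin{lemma}\label{lem:market}
\emph{(a)} A budget of $1$ buys at most $N$ market items.
\emph{(b)} If $c\in C_i$ is ordinary and $c\le\min\{1,v_i-a_0\}$, then some level $a\ge(v_i-c)/(1+\eps)$ has $\pi_a\le c$.
\emph{(c)} The probability that $k$ or more agents are special is at most $\eps$.
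\end{lemma}
\begin{proof}
Suppose that $\pi_a\le1/r$, where $1\le r\le K$. Offer $\min\{\pi_a,v_i-a\}$ to each agent with $v_i\ge a$, with a common probability chosen so that $Q=r$. This plan has spend at most $1$ and reward at least $ra$, so $ra\le\Lambda$. Taking $r=N+1$ shows that every $\pi_a$ exceeds $1/(N+1)$, which proves (a). Taking $r=1$ shows that $\pi_{a_J}=\infty$.

For (b), let $a$ be the largest level with $a\le v_i-c$. Since $c$ is ordinary, $\pi_a\le c$. Hence $a\ne a_J$, and so $(1+\eps)a>v_i-c$. For (c), the minimality of $\pi_a$ implies that each level makes fewer than $K$ agents special in expectation. Now apply Markov's inequality.
\end{proof}

\subsection{A Linear Program of Polynomial Size}

The \emph{pattern} $\sigma$ of a profile is the list of its special agents and their costs. Given $\sigma$, the costs of the ordinary agents are independent. For an ordinary agent $i$ and an ordinary cost $c\in C_i$, we write $\tau=(i,c)$, $c_\tau=c$ and $f_\tau=\Pr[c_i=c\mid\sigma]$.

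A \emph{bundle} $o$ for $\sigma$ consists of a set $S_o$ of special agents and a multiset of market items. Let $\pi(o)$ and $a(o)$ be the total price and the total utility of these market items. We require that the \emph{room} $b_o=1-\pi(o)-\sum_{i\in S_o}c_i$ be nonnegative.

For each pattern with at most $k$ special agents, the program has nonnegative variables $w^\sigma_o$ and $y^\sigma_{o\tau}$. The first is the probability of buying bundle $o$. The second, for $\tau=(i,c)$, is the probability of buying both $o$ and agent $i$ when her cost is $c$. For larger patterns, all of these quantities are zero. We omit $\sigma$ when it is clear. On a profile $\bc$ with pattern $\sigma$, the planned allocation and payment are
\[
X_i(\bc)=\begin{cases}\sum_{o:\,i\in S_o}w_o&\text{if $i$ is special},\\[2pt] \sum_oy_{o,(i,c_i)}&\text{if $i$ is ordinary},\end{cases}
\qquad P_i(\bc)=P[X_i(\cdot,\bc_{-i})](c_i).
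\]
The program maximizes $\E\big[\sum_i(v_iX_i-P_i)+\sum_ow_oa(o)\big]$ subject to the following constraints, for all patterns, bundles, agents and pairs $\tau=(i,c)$:
\begin{align}
&\textstyle\sum_ow_o\le1,\qquad y_{o\tau}\le w_o,\qquad y_{o\tau}=0\ \text{ unless }c\le\min\{\eps^4b_o,\,v_i\};\tag{L1}\\
&\textstyle\sum_\tau f_\tau c_\tau y_{o\tau}\le b_ow_o;\tag{L2}\\
&X_i(\cdot,\bc_{-i})\text{ is non-increasing};\tag{L3}\\
&\textstyle\E\big[\sum_iP_i\mid\sigma\big]+\sum_ow_o\pi(o)\le1.\tag{L4}
\end{align}
There are at most $(1+\sum_i|C_i|)^k$ relevant patterns, each with at most $2^k(N+1)^{J+1}$ bundles. Moreover, $X_i$ and $P_i$ depend on $\bc_{-i}$ only through its pattern. So for fixed $\eps$ the program can be written down and solved in polynomial time. Let $\mathrm{LP}$ be its value.

\begin{lemma}\label{lem:lp}
$\mathrm{LP}\ge\post-6\eps\Lambda$.
\end{lemma}
\begin{proof}
We transform an arbitrary feasible mechanism into a solution of the program. Throughout, payments are given by \eqref{eq:pay}. In Steps 1 and 2 we lower allocation probabilities by discarding winners at random.

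\emph{Step 1: few special agents.}
Set $x_i=0$ whenever $c_i>v_i$. By \eqref{eq:pay} and \eqref{eq:util}, this neither raises payments nor lowers utility. Next set $x_i(\cdot,\bc_{-i})=0$ whenever $\bc_{-i}$ contains $k$ or more special costs. By \eqref{eq:pay}, the part removed in this second operation, averaged over $\bc_{-i}$, is a mixture of posted prices, and so it forms a plan. By Lemma~\ref{lem:market}(c), this plan has $\sum_p\theta_{ip}\le\eps$ for each $i$. Its spend is at most $\eps$, because the removed payments total at most $1$ on each profile and occur only on profiles with $k$ or more special agents. Multiplying $\theta$ by $1/\eps$ gives a plan with spend at most $1$. Hence the lost utility is at most $\eps\Lambda$. Let $V\in[0,\Lambda]$ be the utility that remains.

\emph{Step 2: small utilities at ordinary costs.}
Let $\bar c_i$ be the least point of $C_i$ that exceeds $v_i-a_0$. At each ordinary cost $c$, lower $x_i(c,\bc_{-i})$ to $\min\{x_i(c,\bc_{-i}),\,x_i(\bar c_i,\bc_{-i})\}$, or to $0$ if $\bar c_i$ does not exist. This preserves monotonicity. A discarded winner has $c\le\min\{1,v_i-a_0\}$, and we buy the market item of Lemma~\ref{lem:market}(b) in her place. If the allocation at $c$ falls by $d$, then the payment falls by at least $cd$ and the utility falls by at most $(v_i-c)d$. The replacement uses at most $cd$ of the budget and earns at least $(v_i-c)d/(1+\eps)$. At special costs the payments can only fall. So the expected spending on each profile is still at most $1$, and the utility is at least $V/(1+\eps)$. On every outcome, the winners' costs and the market prices total at most $1$.

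Let $\bar X_i(c,\bc_{-i})$ be the average of the resulting $x_i(c,\cdot)$ over the other agents' costs, conditioned on their pattern. It is non-increasing in $c$ and vanishes above $v_i$. By linearity, this averaging changes neither the expected spending nor the expected utility given $\sigma$. If $c$ is ordinary and $0<\omega\le\bar X_i(c)$, then $t_{\bar X_i}(\omega)\ge\bar c_i$. So at ordinary costs the integrand of \eqref{eq:util} lies in $[0,a_0]$.

\emph{Step 3: grouping outcomes by room.}
Fix a pattern $\sigma$ with at most $k$ special agents, and condition on it. The special winners and the market items form a random bundle $o$, and the ordinary winners cost at most $b_o$ in total. Split the probability space into events $G_1,\dots,G_L$, where $L=1/\eps$, each of probability $\eps$ and in non-decreasing order of $b_o$. Ties are broken by an independent uniform random number. Let $\beta_j$ be the largest room that occurs with positive probability in $G_j$. For $\tau=(i,c)$ put
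\[
z_{j\tau}=\Pr[\,i\text{ wins and }G_j\mid c_i=c\,]/\eps .
\]
The averaged allocation at $\tau$ is $\bar X_\tau=\eps\sum_jz_{j\tau}$. On $G_j$ the ordinary winners cost at most $\beta_j$ in total, so at most $1/\rho$ of them cost more than $\rho\beta_j$, for any $\rho>0$. Hence
\begin{equation}\label{eq:load}
\sum_\tau f_\tau c_\tau z_{j\tau}\le\beta_j,\qquad
\sum_\tau f_\tau\,\eps\!\!\sum_{j:\,c_\tau>\rho\beta_j}\!\!z_{j\tau}\le\frac1\rho .
\end{equation}
Also $z_{j\tau}\le R_{j\tau}:=\Pr[G_j\mid c_i=c]/\eps$. By independence, the centered functions of different costs $c_i$ form orthogonal subspaces. Bessel's inequality thus gives $\sum_\tau f_\tau(R_{j\tau}-1)^2\le\operatorname{Var}(\mathbf 1_{G_j}/\eps)\le1/\eps$. Since $(t-\eps)^+\le t^2/\eps$ for all real $t$, we obtain
\begin{equation}\label{eq:excess}
\sum_\tau f_\tau\,\eps\sum_j(z_{j\tau}-1-\eps)^+\le\eps^{-2}.
\end{equation}

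\emph{Step 4: a monotone repair.}
To satisfy (L1) we must remove the entries $z_{j\tau}$ whose cost is large compared with $\beta_j$. Simply deleting them could break monotonicity. So we first fix a monotone target, and then meet it by using groups with much more room.

Call $j$ \emph{roomy} for $\tau$ if $c_\tau\le\eps^7\beta_j$, and let $r_\tau$ be the number of roomy indices. The target is
\[
X'_\tau=\min\{\bar X_\tau,\ \eps(1+\eps)r_\tau\}.
\]
For each agent it is non-increasing in the cost. By \eqref{eq:load} with $\rho=\eps^7$ and by \eqref{eq:excess},
\begin{equation}\label{eq:loss}
\sum_\tau f_\tau(\bar X_\tau-X'_\tau)\le\eps^{-7}+\eps^{-2}\le2\eps^{-7}.
\end{equation}
Let $z^0_{j\tau}=\min\{z_{j\tau},1+\eps\}$ if $c_\tau\le\eps^4\beta_j$, and $z^0_{j\tau}=0$ otherwise. Put $d_\tau=\bar X_\tau-\eps\sum_jz^0_{j\tau}\ge0$. The same two bounds, now with $\rho=\eps^4$, give $\sum_\tau f_\tau d_\tau\le2\eps^{-4}$.

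Adjust $z^0$ to $z'$ so that $\eps\sum_jz'_{j\tau}=X'_\tau$ for every $\tau$. If the sum is too large, decrease entries. If it is too small, increase roomy entries, each to at most $1+\eps$; this suffices by the definition of $X'_\tau$. No entry increases by more than $d_\tau/\eps$. So the load $\sum_\tau f_\tau c_\tau z_{j\tau}$ of group $j$ grows by at most $\eps^7\beta_j\cdot2\eps^{-5}\le\eps\beta_j$. In summary,
\begin{equation}\label{eq:repaired}
0\le z'_{j\tau}\le1+\eps,\qquad z'_{j\tau}=0\text{ unless }c_\tau\le\eps^4\beta_j,\qquad\sum_\tau f_\tau c_\tau z'_{j\tau}\le(1+\eps)\beta_j.
\end{equation}

\emph{Step 5: shifting by one group.}
Let $\mu_j$ be the distribution of the bundle given $G_j$, and let $\mu_{L+1}$ be the point mass on the empty bundle. Every bundle in the support of $\mu_{j+1}$ has room at least $\beta_j$. Set
\[
w_o=\frac{\eps}{1+\eps}\sum_{j=1}^{L+1}\mu_j(o),\qquad
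y_{o\tau}=\frac{\eps}{(1+\eps)^2}\sum_{j=1}^Lz'_{j\tau}\,\mu_{j+1}(o).
\]
Constraints (L1) and (L2) follow from \eqref{eq:repaired} and the fact that $X'$ vanishes above $v_i$. The planned allocation is $\bar X/(1+\eps)$ at special costs and $X'/(1+\eps)^2$ at ordinary costs. When the others' costs are fixed, all ordinary costs of an agent give the same pattern, and her special costs lie below them. Since $X'\le\bar X$, constraint (L3) follows. Market purchases are scaled by $1/(1+\eps)$ and allocations have only decreased, so (L4) holds.

At a special cost, the utility is at least $1/(1+\eps)$ times its value under $\bar X$, by \eqref{eq:pay}. At an ordinary cost, passing from $\bar X$ to $X'$ shortens the integral \eqref{eq:util} and does not lower its integrand. By Step 2, this loses at most $a_0(\bar X_\tau-X'_\tau)$. With \eqref{eq:loss} we conclude that
\[
\mathrm{LP}\ \ge\ \frac{V}{(1+\eps)^3}-2\eps^{-7}a_0\ \ge\ V-5\eps\Lambda .
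\]
Adding the loss of $\eps\Lambda$ from Step 1 proves the lemma.
\end{proof}

\subsection{From the Linear Program to a Mechanism}

The program controls the ordinary agents only on average. To obtain a hard constraint, we reject an ordinary agent whenever the \emph{other} ordinary agents overshoot their average. Her own report plays no part in this test, so monotonicity is preserved.

\begin{lemma}\label{lem:round}
Given an optimal solution of the program and access to the market, there is a polynomial-time feasible mechanism with utility at least $(1-4\eps)\mathrm{LP}$. Here market prices count against the budget.
\end{lemma}
\begin{proof}
Let $\delta=\eps^4$ and $\kappa=1/(1+2\eps)$. If more than $k$ agents are special, buy nothing and pay nothing. Otherwise let $\sigma$ be the pattern and $O$ the set of ordinary agents. For $i\in O$ put $\ell_{oi}=y_{o,(i,c_i)}c_i/b_o$, with $\ell_{oi}=0$ if $b_o=0$. Let $\bar P=\E[\sum_{i\in O}P_i\mid\sigma]\le1$. For $A\subseteq O$, define the overshoot
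\[
\Xi(A)=\sum_o\Big(\sum_{i\in A}\ell_{oi}-w_o\Big)^++\Big(\sum_{i\in A}P_i-\bar P\Big)^+ .
\]
By (L1) and \eqref{eq:pay}, every $i\in O$ has $0\le\ell_{oi}\le\delta w_o$ and $0\le P_i\le\delta$. So $\Xi$ is monotone in $A$, and one agent changes it by at most $2\delta$. Given $\sigma$, the terms of different agents are independent. By (L2), $\sum_{i\in O}\ell_{oi}$ has mean at most $w_o$, and hence variance at most $\delta w_o^2$. Likewise $\sum_{i\in O}P_i$ has variance at most $\delta$. Therefore $\E[\Xi(O)\mid\sigma]\le2\sqrt\delta=2\eps^2$.

\emph{Allocation.}
Keep the agents in $A=\{i\in O:\Xi(O\setminus\{i\})\le\eps\}$, and reject the rest of $O$. Given $\sigma$ and her own cost, an ordinary agent is kept with probability at least $1-2\eps$, by Markov's inequality. On every profile we have $\Xi(A)\le\eps+2\delta$: this is clear if $A$ is empty, and if $i\in A$ then $\Xi(A)\le\Xi(O\setminus\{i\})+2\delta$. Put
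\[
w'_o=\frac{\max\{w_o,\sum_{i\in A}\ell_{oi}\}}{1-\delta},\qquad\text{so that}\qquad\sum_ow'_o\le\frac{1+\eps+2\delta}{1-\delta}\le\frac1\kappa .
\]
Draw a bundle $o$ with probability $\kappa w'_o$, and buy nothing with the remaining probability. If $o$ is drawn, buy it with probability $w_o/w'_o$. In either case also buy a random subset of $A$ with marginals $y_{o,(i,c_i)}/w'_o$ and total cost at most $b_o$.

To sample this subset, note that the marginals have fractional cost at most $(1-\delta)b_o$ and involve only costs of at most $\delta b_o$. Round the coordinates of cost zero independently. While two fractional coordinates remain, move them randomly in opposite directions, preserving their means and the fractional cost, until one of them is integral. Rounding the last fractional coordinate adds at most $\delta b_o$.

Each special or kept agent wins with probability $x_i=\kappa X_i$, and each rejected agent has $x_i=0$. For fixed $\bc_{-i}$, agent $i$ is either kept at all of her ordinary costs or rejected at all of them. So $x_i$ is non-increasing by (L3).

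\emph{Payments.}
Let $p_i$ be the payment \eqref{eq:pay} for $x_i$. It is zero for rejected agents and at most $\kappa P_i$ for the others. For special agents, $P_i$ is determined by $\sigma$. By (L4), the expected spending on each profile, including the market, is thus at most $\kappa(1+\Xi(A))\le1$.

Let $Z\le1$ be the realized total of the winners' costs and the market prices, and let $\bar Z$ be its mean over the coins. We have just shown that $\sum_i(p_i-c_ix_i)\le1-\bar Z$. Pay agent $i$
\[
c_i\cdot\mathbf 1[i\text{ wins}]+(p_i-c_ix_i)\,\frac{1-Z}{1-\bar Z},
\]
omitting the second term if $\bar Z=1$. This payment has mean $p_i$, so the mechanism is DSIC. It covers the cost of each winner, and the total spending is at most $Z+(1-Z)=1$ on every outcome.

\emph{Utility.}
Every term of the program's objective is nonnegative, by (L1) and \eqref{eq:util}. In expectation we retain at least a $\kappa(1-2\eps)\ge1-4\eps$ fraction of each term.
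\end{proof}

It remains to simulate the market with a small random sample of the agents.

\begin{theorem}\label{thm:ptas}
For every $\eps>0$ and all independent, explicitly given, finitely supported cost distributions, there is a feasible mechanism with utility at least $(1-\eps)\post$. On inputs of length $T$, it can be constructed and run in time $T^{\mathrm{poly}(1/\eps)}$. Computing $\post$ exactly is NP-hard.
\end{theorem}
\begin{proof}
Create $N$ disjoint pools. Independently for each agent, assign her to a uniformly random pool with probability $\eps$, and to no pool otherwise. Run the mechanism of Lemma~\ref{lem:round}, replacing the report of each pooled agent by a fresh sample from her distribution. Cancel the allocations and payments of these simulated agents. By Lemma~\ref{lem:market}(a), the run requests at most $N$ market items. If the $h$th item has level $a$, go through pool $h$ in index order and offer each agent $i$ with $v_i\ge a$ the price $\min\{\pi_a,v_i-a\}$, stopping at the first acceptance.

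An unpooled agent faces a DSIC mechanism. A pooled agent faces at most one posted price, which does not depend on her report. A purchase from a pool costs at most $\pi_a$ and yields utility at least $a$. So the mechanism is feasible.

The profile given to the simulated run has the correct distribution. It is independent of the pools and of the true costs of the pooled agents. Hence the expected utility from each agent in that run is multiplied by exactly $1-\eps$. Each market request fails with probability at most
\[
\prod_i\Big(1-\frac\eps NF_i\big(\min\{\pi_a,v_i-a\}\big)\Big)\le e^{-\eps K/N}=e^{-1/\eps}\le\eps .
\]
By Lemmas~\ref{lem:lp} and~\ref{lem:round}, the utility is at least
\[
(1-5\eps)\mathrm{LP}\ \ge\ \post-11\eps\Lambda\ \ge\ (1-26\eps)\post,
\]
where we used $\post\le\Lambda\le\post/\gamma$ from Corollary~\ref{cor:main}. Rescaling $\eps$ gives the guarantee. The running time follows from the size of the program.

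Finally, suppose that every cost is deterministic. Then $\post$ is the optimum of the knapsack instance with sizes $c_i$ and profits $v_i-c_i$: no outcome can do better, and posting the prices $c_i$ to an optimal set attains it. So computing $\post$ is NP-hard.
\end{proof}

\section{Discussion}

In the worst case, a hard budget leaves exactly a $(1-e^{-2})/2$ fraction of the ex-ante utility, and posted prices in a fixed order secure this fraction. Against the optimal mechanism itself, every constant ratio below $1$ is achievable in polynomial time.

The two mechanisms have different strengths. Mechanism~\ref{mech:posted} is fast, is truthful for every outcome of its coins, and pays only winners. The mechanism of Theorem~\ref{thm:ptas} has a large exponent. Like the mechanisms it competes with, it is truthful only in expectation over its coins, and it may pay an agent who loses a lottery. We do not know whether there is a fully polynomial scheme, or a deterministic scheme that approaches the best deterministic mechanism. We also leave open the exact ratio between sequential posted pricing and $\post$, which may exceed $\gamma$.

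\appendix
\section{Missing Proof from Section~\ref{sec:posted}}\label{app:g}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
We have $g(t)=t+t\coth t$, which is smooth at $0$ with $g(0)=g'(0)=1$. For $t>0$,
\[
g''(t)=\frac{2(t\coth t-1)}{\sinh^2t}\ge0,\qquad
h(t):=2-g'(t)=\frac{t-e^{-t}\sinh t}{\sinh^2t}.
\]
The first formula proves (a). It follows that $g(Y)\ge1+Y$.

Part (b) is clear for $Y=0$. For $Y>0$, logarithmic differentiation gives
\[
Y\lambda=1-g(Y)e^{-2Y}=1+2Y-g(Y),
\]
which is the claimed identity. Then $\lambda\le1$ because $g(Y)\ge1+Y$, and $\lambda\ge0$ by (a).

For (c), convexity gives $s\le g'(Y)$. The two formulas above give
\[
2h(t)-g''(t)=\frac{2e^{-t}(\sinh t\cosh t-t)}{\sinh^3t}\ge0 .
\]
Write $Y_0=Y-y$. Integration by parts and this inequality yield
\[
g'(Y)-s=\frac1y\int_{Y_0}^Y(t-Y_0)\,g''(t)\,dt\ \le\ \frac2y\int_{Y_0}^Y(t-Y_0)\,h(t)\,dt\ \le\ \int_{Y_0}^Yh(t)\,dt=(2-s)y .
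\]
The last inequality is Chebyshev's integral inequality: $h$ is non-increasing, and $t-Y_0$ is increasing with mean $y/2$ on $[Y_0,Y]$.
\end{proof}

\end{document}
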